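\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fsl}{\mathfrak{sl}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\MD}{\mathcal{D}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\Vn}{V^{\natural}}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\bqed}{\quad \hbox{\rule[-0.5pt]{3pt}{8pt}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Vir}{Vir}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
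\newtheorem{ithm}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Orbifold constructions and \\[1.5mm]
the commutant of the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two holomorphic vertex operator algebras (VOAs) related by an orbifold
construction share a strongly rational conformal subVOA, and the maps between
them which are linear over it commute with the Virasoro algebra.
We prove that the composites of such maps span a dense subspace of the space of
all Virasoro homomorphisms. This holds for all holomorphic VOAs of central charge
$24$, and for the holomorphic lattice VOAs and framed VOAs of every central charge.
For the Moonshine VOA, the commutants of its own strongly rational conformal
subVOAs already generate an algebra which acts irreducibly on
the primary vectors of each weight.
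\end{abstract}

\section{Introduction.}
\label{sec:intro}

In \cite{ISS}, Ishii, Sagaki and Shimakura determined what Miyamoto's
$\BZ_3$-orbifold construction \cite{M} produces from a Niemeier lattice $L$ and
an isometry $\tau$ of order $3$. Seven pairs $(L,\tau)$ give non-lattice VOAs.
All the others give lattice VOAs, and many give $V_L$ itself.
The classification to which that work contributed is now complete:
there are exactly $71$ holomorphic VOAs of central charge $24$,
as predicted in \cite{Sch}, and each is a cyclic orbifold of the Leech lattice VOA.
We refer to \cite{EMS,H,MS1,MS2} for the case of a nonzero weight one space,
and to \cite{DJJR} for the uniqueness of the Moonshine VOA $\Vn$.

An orbifold construction gives a map as well as a VOA. If $\widetilde{V}$ is the
orbifold of $V$ by $\tau$, then we can project $V$ onto the fixed-point subVOA
$V^{\tau}$, and include $V^{\tau}$ in $\widetilde{V}$. Thus the cases of \cite{ISS}
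in which $V_L$ reappears, and more generally all closed chains of orbifold
constructions, give operators on a VOA which commute with the Virasoro algebra
but are not automorphisms. In physics they are known as topological defects, or
non-invertible symmetries; see \cite{FFRS,MR}, and \cite{LS,V1,V2} for $\Vn$.
We determine what these operators generate: weight by weight,
they give \emph{every} map commuting with the Virasoro algebra.

To state this precisely, let $V$ and $W$ be holomorphic VOAs of the same central
charge $c>0$. We call a linear map $V \to W$ \emph{elementary} if it is
a homomorphism of $U$-modules for some strongly rational VOA $U$ conformally
embedded in both $V$ and $W$. A \emph{defect operator} is a linear combination of
composites of elementary maps between holomorphic VOAs. The defect operators
$V \to W$ form a subspace $\MD(V,W)$ of the space $\Hom_{\Vir}(V,W)$ of
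Virasoro homomorphisms. We call a subspace of $\Hom_{\Vir}(V,W)$ \emph{dense}
if, for every $n$, every Virasoro homomorphism agrees with one of its elements
on $V_{\le n}:=V_0 \oplus \cdots \oplus V_n$.

\begin{ithm}[Theorem~\ref{thm:main4}] \label{ithm1}
For any two holomorphic VOAs $V$, $W$ of central charge $24$, the space
$\MD(V,W)$ is dense in $\Hom_{\Vir}(V,W)$. The same holds in every central charge
if each of the holomorphic VOAs $V$, $W$ is a lattice VOA, a framed VOA, or
an orbifold of a lattice VOA by $-1$, by permutations of tensor factors,
or by a finite group of inner automorphisms.
\end{ithm}

Let $P_k(V)$ be the space of primary vectors of weight $k$. For $V=W$,
Theorem~\ref{ithm1} says that in the decomposition
$V=\bigoplus_{k} L(c,k) \otimes P_k(V)$, the nonzero $P_k(V)$ are pairwise
non-isomorphic irreducible modules over $\MD(V,V)$. This is a duality of
Schur--Weyl type, like that of \cite{DLM} between a compact group $G$ and $V^G$,
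but with the smallest conformal subVOA in the place of $V^G$.

For $\Vn$, no other VOA is needed. Let $\CA$ be the algebra generated by the
finite-dimensional algebras $\End_U(\Vn)$, where $U$ runs over
the strongly rational conformal subVOAs of $\Vn$. It contains the Monster.

\begin{ithm}[Theorem~\ref{thm:main5}] \label{ithm2}
The algebra $\CA$ acts irreducibly on $P_k(\Vn)$ for every $k \ge 2$, and is dense in
$\End_{\Vir}(\Vn)$. The intersection of all strongly rational conformal subVOAs of
$\Vn$ is the Virasoro VOA $L(24,0)$.
\end{ithm}

The Monster alone acts irreducibly for $2 \le k \le 5$, which is the content of the
first numerical observations of moonshine, but not for $k=6$ (see \cite{HL}):
\begin{equation*}
\begin{array}{c|c|c}
k & \dim P_k(\Vn) & \text{as a module over the Monster} \\ \hline\hline
2 & 196883 & \text{irreducible} \\
3 & 21296876 & \text{irreducible} \\
4 & 842609326 & \text{irreducible} \\
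5 & 19360062527 & \text{irreducible} \\
6 & 312092484374 & 18538750076+293553734298
\end{array}
\end{equation*}
With $\CA$ in the place of the Monster, the pattern never breaks: for every
$k \ge 2$, the coefficient of $q^k$ in $q(j-744)\prod_{n \ge 1}(1-q^n)$
is the degree of an irreducible representation.

Both theorems rest on the following description of the Virasoro descendants
in a Fock space $M(1) \otimes e^{\alpha}$ of rank $c \in 8\BZ_{>0}$.

\begin{ithm}[Theorem~\ref{thm:main3}] \label{ithm3}
Let $\alpha \in \BQ^c$ satisfy $\pair{\alpha}{\alpha} \in 2\BZ$. A vector of
$M(1) \otimes e^{\alpha}$ lies in the Virasoro module generated by $e^{\alpha}$
if and only if it is annihilated by $(e^{\beta})_0$ for all $\beta \in \BQ^c$
with $\pair{\beta}{\beta}=2$ and $\pair{\alpha}{\beta} \in \{0,1\}$.
\end{ithm}

One lattice has only finitely many roots. The point is that orbifold constructions
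let us pass to any commensurable even unimodular lattice, so that a Zariski dense
set of roots becomes available. Theorem~\ref{ithm3} then allows us to raise
the charge of a primary vector until no oscillator is left.

The closest earlier results which we know concern rank one: the duality between
$\Fsl_2$ and the Virasoro algebra on $V_{A_1}$ (see \cite{DG}), and the defects of one
free boson \cite{FGRS}. Passing between commensurable lattices is Kneser's neighbor
method; its interpretation by defects is in \cite{BBR}. Describing a VOA as a common
kernel of screening operators, and studying such a kernel through a classical limit,
are ideas from the theory of $W$-algebras \cite{FF}. In \S\ref{sec:moonshine} we use
the copy of $\Fsl_2^{24}$ which underlies the triality of \cite{FLM}.
We do not know whether Theorem~\ref{ithm1} holds for
all holomorphic VOAs of central charge $32$ or more.

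In \S\ref{sec:review} we fix the notation and state the known results which we use.
Theorem~\ref{ithm3} is proved in \S\ref{sec:fock}, Theorem~\ref{ithm1} in
\S\ref{sec:dense}, and Theorem~\ref{ithm2} in \S\ref{sec:moonshine}.

\paragraph{List of Notation.} \quad

\begin{center}
{\small
\begin{tabular}{p{22mm}p{105mm}}
$P_k(V)$ & the space of primary vectors of weight $k$ in $V$. \\
$L(c,k)$ & the irreducible Virasoro module of central charge $c$ and lowest weight $k$. \\
$\Fh_{\BQ}$, $\Fh$ & $\BQ^c$ and $\BC^c$, with the standard bilinear form. \\
$\CL$ & the set of even unimodular lattices of rank $c$ in $\Fh_{\BQ}$. \\
$F_{\alpha}$ & the Fock space $M(1) \otimes e^{\alpha}$. \\
$O(E)$ & the isometry group of a lattice or quadratic space $E$. \\
$\Inn V$ & the group generated by $\exp a_0$ for $a \in V_1$. \\
$V^G$ & the fixed-point subVOA of $V$ under $G$. \\
$\Lambda$, $\CG$ & the Leech lattice and the binary Golay code.
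\end{tabular}
}
\end{center}

\section{Review.}
\label{sec:review}

A VOA is \emph{strongly rational} if it is simple, self-dual, rational,
$C_2$-cofinite and of CFT type. It is \emph{holomorphic} if, in addition, it is its
own unique irreducible module. An embedding is \emph{conformal} if it preserves the
conformal vector. We write $Y(a,z)=\sum_{n} a_n z^{-n-1}$, and fix a central
charge $c \in 8\BZ_{>0}$ throughout.

\subsection{Holomorphic VOAs as Virasoro modules.}

Let $V$ be a holomorphic VOA of central charge $c$, with the invariant bilinear form
$(\cdot\,,\cdot)$ such that $(\vac,\vac)=1$. Since $c>1$, the Kac determinant formula
shows that the Verma module of lowest weight $k>0$ is irreducible, and that so is
the quotient of the Verma module of lowest weight $0$ by the submodule generated in
weight one (see \cite{KR}).

\begin{lem} \label{lem:vir}
The form is nondegenerate on each $P_k(V)$, and
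$V=\bigoplus_{k \ge 0} L(c,k) \otimes P_k(V)$ as a Virasoro module.
\end{lem}

\begin{proof}
We use induction on the weight, starting from $P_0(V)=\BC\vac$ and $L(-1)\vac=0$.
Let $V'$ be the Virasoro submodule generated by $V_{\le n-1}$. By induction,
$V'=\bigoplus_{k<n} L(c,k) \otimes P_k(V)$, and the form is nondegenerate on $V'$.
Since $L(-i)$ is adjoint to $L(i)$, the orthogonal complement of $V'_n$ in $V_n$
is $P_n(V)$. Hence $V_n=V'_n \oplus P_n(V)$, and the form is nondegenerate on $P_n(V)$.
\end{proof}

\begin{rem} \label{rem:transpose}
If $U$ is a conformal subVOA of $V$, then the form identifies the $U$-module $V$ with
its contragredient. Hence the transpose of a $U$-homomorphism between holomorphic VOAs
is a $U$-homomorphism. It follows that transposition maps $\MD(V,W)$ onto $\MD(W,V)$,
and preserves $\CA$. Also, every isomorphism $V \to W$ of VOAs is elementary
(take $U=V$).
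\end{rem}

\subsection{Lattices and lattice VOAs.}
\label{subsec:lattice}

The set $\CL$ contains the lattice $D_c^+$. Since the positive-definite even
unimodular lattices of rank $c$ form one genus, each of them is isometric to
a member of $\CL$.

\begin{lem} \label{lem:maximal}
Every even lattice in $\Fh_{\BQ}$, of any rank, is contained in a member of $\CL$.
\end{lem}

\begin{proof}
Add an even lattice spanning its orthogonal complement, and enlarge the sum to
a maximal even lattice. The maximal even lattices in a rational quadratic space
form one genus (see \cite[91:2 and 102:3]{O}), and $D_c^+$ is one of them.
So they are all unimodular.
\end{proof}

Let $M(1)$ be the free boson VOA associated to $\Fh$; we identify $\Fh$ with $M(1)_1$.
For an even lattice $K \subset \Fh_{\BQ}$ of rank $c$, the lattice VOA is
$V_K=\bigoplus_{\alpha \in K} F_{\alpha}$. A change of the $2$-cocycle in its definition
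only rescales the vectors $e^{\alpha}$, so we may regard $V_K$ as a conformal subVOA of
$V_L$ for every even lattice $L \supset K$. We use the following standard facts
(see \cite{FLM,D,DN}).

\begin{enumerate}[(L1)]
\item The VOA $V_K$ is strongly rational, and its irreducible modules are
$V_{\lambda+K}=\bigoplus_{\alpha \in \lambda+K} F_{\alpha}$ for $\lambda+K \in K^*/K$.

\item An automorphism of $V_K$ which fixes $\Fh$ pointwise acts by a character of $K$.
Thus it equals $\exp \xi(0)$ for some $\xi \in \Fh$.

\item The group $\Inn V_K$ is connected and reductive, with maximal torus
$\{\exp \xi(0) \mid \xi \in \Fh\}$. Every element of the Weyl group of $K$ is induced by
an element of $\Inn V_K$ preserving $\Fh$.

\item Each $g \in O(\Fh_{\BQ})$ lifts to an isomorphism $V_K \to V_{gK}$ of the form
$u \otimes e^{\alpha} \mapsto \pm g(u) \otimes e^{g\alpha}$, the sign depending only on
$\alpha$. The lifts of the elements of $O(K)$ form a finite group, in which the
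standard lift $\theta$ of $-1$ is a central involution. We set $V_K^+:=V_K^{\theta}$.
\end{enumerate}

\subsection{Orbifolds, and holomorphic VOAs of central charge $24$.}

\begin{thm} \label{thm:orbifold}
Let $V$ be a strongly rational VOA, and let $G$ be a finite subgroup of $\Aut V$.
\begin{enumerate}[\rm (1)]
\item {\rm (\cite{CM} for solvable $G$; \cite[Theorem~1.4]{R} in general.)}
The VOA $V^G$ is strongly rational.

\item {\rm (\cite[Theorem~3.3]{DRX}, together with (1).)}
Assume that every irreducible $g$-twisted $V$-module, $g \in G$, other than $V$ has
positive lowest weight. Then every irreducible $V^G$-module occurs in
an irreducible $g$-twisted $V$-module for some $g \in G$.
\end{enumerate}
\end{thm}

Only solvable groups will be needed for the assertions in central charge $24$.
An isometry has \emph{Frame shape} $\prod_t t^{b_t}$ if its characteristic polynomial
is $\prod_t (x^t-1)^{b_t}$. Elements of $O(\Lambda)$ with the same Frame shape generate
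conjugate cyclic subgroups (see \cite{MS1}).

\begin{thm} \label{thm:c24}
Let $V$ be a holomorphic VOA of central charge $c \le 24$.
\begin{enumerate}[\rm (1)]
\item {\rm (\cite{DM}.)} If $c=8$ or $16$, then $V$ is a lattice VOA.

\item {\rm (\cite[Theorem~1.1]{DJJR}.)} If $c=24$ and $V_1=\{0\}$, then $V \cong \Vn$.

\item {\rm (\cite{MS1,MS2}.)} If $c=24$ and $V_1 \ne \{0\}$, then $V$ is the orbifold of
$V_{\Lambda}$ by an automorphism $g$ of finite order whose image in $O(\Lambda)$ has
one of the Frame shapes
\begin{equation} \label{eq:shapes}
\begin{gathered}
1^{24},\quad 1^82^8,\quad 1^63^6,\quad 2^{12},\quad 1^42^24^4,\quad 1^45^4,\quad
1^22^23^26^2,\quad 2^210^2, \\
1^37^3,\quad 1^22^14^18^2,\quad 2^36^3.
\end{gathered}
\end{equation}
In particular, $V_{\Lambda}^{g}$ is a conformal subVOA of $V$.
\end{enumerate}
\end{thm}

Finally, we fix coordinates for the Leech lattice (see \cite[Chapters~4, 10, 11]{CS}).
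We regard $\Lambda$ as a member of $\CL$ for $c=24$. There is an orthogonal basis
$\beta_1,\dots,\beta_{24}$ of $\Fh_{\BQ}$ with $\pair{\beta_i}{\beta_i}=2$ such that
\begin{equation} \label{eq:N}
\begin{split}
N_{\CG} &:=\Bigl\{\tfrac{1}{2}\textstyle\sum_i a_i\beta_i \Bigm|
  (a_i) \in \BZ^{24},\ (a_i) \bmod 2 \in \CG\Bigr\}, \\
K_{\CG} &:=\Bigl\{\tfrac{1}{2}\textstyle\sum_i a_i\beta_i \in N_{\CG} \Bigm|
  \textstyle\sum_i a_i \in 4\BZ \Bigr\}
\end{split}
\end{equation}
are the Niemeier lattice with root lattice $A_1^{24}$ and its sublattice
$N_{\CG} \cap \Lambda$ of index $2$, respectively. The group $O(\Lambda)$ contains the
Mathieu group $M_{24}$, which permutes the $\beta_i$, and the sign changes on
the codewords of $\CG$.

\section{Screening operators on Fock spaces.}
\label{sec:fock}

\subsection{Main result of \S\ref{sec:fock}.}

For $\beta \in \Fh$ with $\pair{\beta}{\beta}=2$ and $m \in \{0,1\}$, define
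$Q_{\beta,m} \in \End M(1)$ by
\begin{equation*}
Q_{\beta,m}u:=\Res_z\, z^m
\exp\Bigl(\sum_{n>0}\frac{\beta(-n)}{n}z^n\Bigr)
\exp\Bigl(-\sum_{n>0}\frac{\beta(n)}{n}z^{-n}\Bigr)u.
\end{equation*}
For fixed $u$, this is a polynomial function of $\beta$, and
$Q_{g\beta,m}=gQ_{\beta,m}g^{-1}$ for $g \in O(\Fh)$. If $\alpha$ and $\beta$ lie in
a lattice $L \in \CL$ and $\pair{\alpha}{\beta}=m$, then in $V_L$ we have
\begin{equation} \label{eq:screen}
(e^{\beta})_0(u \otimes e^{\alpha})=\pm\,(Q_{\beta,m}u) \otimes e^{\alpha+\beta}.
\end{equation}

In this section we fix $\alpha \in \Fh_{\BQ}$ with $\pair{\alpha}{\alpha} \in 2\BZ$,
and denote by $\alpha^{\perp}$ its orthogonal complement in $\Fh$. We set
\begin{equation*}
B_m=B_m(\alpha):=\bigl\{\beta \in \Fh \mid
\pair{\beta}{\beta}=2,\ \pair{\alpha}{\beta}=m\bigr\} \qquad (m=0,1);
\end{equation*}
if $\alpha=0$, then $B_1$ is empty.

\begin{thm} \label{thm:main3}
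The following conditions on $u \in M(1)$ are equivalent.
\begin{enumerate}[\rm (a)]
\item $Q_{\beta,m}u=0$ for $m=0,1$ and all $\beta \in B_m \cap \Fh_{\BQ}$.
\item $Q_{\beta,m}u=0$ for $m=0,1$ and all $\beta \in B_m$.
\item $u \otimes e^{\alpha}$ lies in the Virasoro submodule of $F_{\alpha}$
generated by $e^{\alpha}$.
\end{enumerate}
If they hold and $u \otimes e^{\alpha}$ is primary, then $u \otimes e^{\alpha} \in \BC e^{\alpha}$.
\end{thm}

\subsection{Symbols.}
\label{subsec:symbol}

We regard $M(1)$ as the ring $R$ of polynomial functions of vector variables
$x_1,x_2,\ldots \in \Fh$, on which $\xi(-n)$ acts as multiplication by $\pair{\xi}{x_n}$.
Let $R_d$ be the subring of polynomials in $x_1,\dots,x_d$. By \emph{degree} we mean
the usual degree of a polynomial, so that each $\pair{\xi}{x_n}$ has degree one.
The \emph{symbol} $\sigma(u)$ of a nonzero $u \in R$ is its homogeneous part of
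highest degree. Set
\begin{equation*}
t_n:=\sum_{i+j=n,\ i,j \ge 1}\pair{x_i}{x_j} \qquad (n \ge 1);
\end{equation*}
thus $t_1=0$. For $n \ge 1$, the operator $L(-n)$ acts on $F_{\alpha} \cong R$ as
multiplication by $\frac{1}{2}t_n+\pair{\alpha}{x_n}$, plus an operator which preserves
the degree. Therefore
\begin{equation} \label{eq:symbol}
\sigma\bigl(L(-n_1) \cdots L(-n_r)L(-1)^j e^{\alpha}\bigr)
=2^{-r}\,t_{n_1} \cdots t_{n_r}\pair{\alpha}{x_1}^j
\end{equation}
for $n_1,\dots,n_r \ge 2$ and $j \ge 0$, where we take $j=0$ if $\alpha=0$.

Now let $\beta \in \Fh$ satisfy $\pair{\beta}{\beta}=2$, and let
$\gamma_1,\dots,\gamma_{c-1}$ be an orthonormal basis of $\beta^{\perp}$. Set
\begin{equation*}
y_n:=\pair{\beta}{x_n}, \qquad w_{a,n}:=\pair{\gamma_a}{x_n}, \qquad
s_n:=\sum_{i+j=n,\ i,j \ge 1}y_iy_j.
\end{equation*}
Then $s_2=y_1^2$, and
\begin{equation} \label{eq:st}
s_{d+1} \in 2y_1y_d+R_{d-1} \quad (d \ge 2), \qquad
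t_n=\tfrac{1}{2}s_n+\sum_{a}\sum_{i+j=n}w_{a,i}w_{a,j}.
\end{equation}
For $m \in \{0,1\}$ and $d \ge 1$, let $A_d(\beta,m)$ be the subalgebra of $R_d$
generated by
\begin{equation*}
y_1^{2-m}, \qquad s_n \quad (3 \le n \le d+1), \qquad
w_{a,n} \quad (1 \le a \le c-1,\ 1 \le n \le d),
\end{equation*}
and set $A(\beta,m):=\bigcup_{d}A_d(\beta,m)$. By \eqref{eq:st}, for $d \ge 2$ we have
\begin{equation} \label{eq:Ad}
A_d(\beta,m)=A_{d-1}(\beta,m)[\,t_{d+1},w_{1,d},\dots,w_{c-1,d}\,].
\end{equation}
The $c$ elements adjoined here are affine coordinates for $x_d$ over the fraction field
of $R_{d-1}$, so they are algebraically independent over $R_{d-1}$. Hence
$A_d(\beta,m) \cap R_{d-1}=A_{d-1}(\beta,m)$, and so
\begin{equation} \label{eq:cap}
A(\beta,m) \cap R_d=A_d(\beta,m) \qquad \text{for all $d \ge 1$}.
\end{equation}

\subsection{Three lemmas.}

\begin{lem} \label{lem:quadric}
If $B_m$ is nonempty, then $O(\alpha^{\perp})$ acts on it transitively,
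and $B_m \cap \Fh_{\BQ}$ is Zariski dense in it.
\end{lem}

\begin{proof}
The set $B_m$ is a translate, by a rational multiple of $\alpha$, of the quadric
$\{\gamma \in \alpha^{\perp} \mid \pair{\gamma}{\gamma}=\rho\}$, where $\rho=2$ if $m=0$,
and $\rho=2-1/\pair{\alpha}{\alpha}$ if $m=1$. In both cases $\rho$ is a positive
rational number. Witt's theorem gives the transitivity. A positive-definite rational
form in at least four variables represents every positive rational number, so this
smooth irreducible quadric has a rational point. Projection from that point shows
that its rational points are dense.
\end{proof}

\begin{lem} \label{lem:rankone}
If $u \ne 0$ and $Q_{\beta,m}u=0$, then $\sigma(u) \in A(\beta,m)$.
\end{lem}

\begin{proof}
Write $R=M_{\beta} \otimes \BC[w_{a,n}]$ with $M_{\beta}:=\BC[y_1,y_2,\dots]$.
The operator $Q_{\beta,m}$ acts only on the first factor. Up to sign, it is the map
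\begin{equation*}
(e^{\beta})_0:M_{\beta} \otimes e^{m\beta/2} \longrightarrow
M_{\beta} \otimes e^{(m+2)\beta/2}
\end{equation*}
in the module $V_{m\beta/2+\BZ\beta}$ over the rank one lattice VOA
$V_{\BZ\beta} \cong V_{A_1}$. The graded pieces of this module are finite-dimensional
$\Fsl_2$-modules, and the map is the raising operator from $\Fsl_2$-weight $m \ge 0$
to $\Fsl_2$-weight $m+2$. So it is surjective. Since $(m+2)^2/4-m^2/4=m+1$,
its kernel in $M_{\beta}$ has graded dimension
\begin{equation} \label{eq:kernel}
\frac{1-q^{m+1}}{\prod_{n \ge 1}(1-q^n)}=\frac{1+mq}{\prod_{n \ge 2}(1-q^n)}.
\end{equation}
The Virasoro operators $L^{\beta}(n)$ of $V_{\BZ\beta}$ commute with $(e^{\beta})_0$.
Hence the kernel contains the vectors
\begin{equation*}
L^{\beta}(-n_1) \cdots L^{\beta}(-n_r)L^{\beta}(-1)^j e^{m\beta/2}
\qquad (n_1 \ge \cdots \ge n_r \ge 2,\ 0 \le j \le m).
\end{equation*}
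As in \eqref{eq:symbol}, their symbols are nonzero multiples of
$s_{n_1} \cdots s_{n_r}y_1^j$. These are distinct monomials in the algebraically
independent elements $y_1,s_3,s_4,\dots$. So the vectors are linearly independent,
and by \eqref{eq:kernel} they form a basis of the kernel.

Multiplying them by the monomials in the $w_{a,n}$, we obtain a basis of the kernel of
$Q_{\beta,m}$ in $R$ whose symbols are linearly independent and lie in $A(\beta,m)$.
When $u$ is expanded in this basis, the symbols of the terms of highest degree cannot
cancel. Thus $\sigma(u)$ is a linear combination of these symbols.
\end{proof}

\begin{lem} \label{lem:classical}
If $f \in R$ lies in $A(\beta,m)$ for $m=0,1$ and all $\beta \in B_m$, then
$f$ is a polynomial in $\pair{\alpha}{x_1},t_2,t_3,\dots$.
\end{lem}

\begin{proof}
Let $f \in R_d$. By \eqref{eq:cap}, $f$ lies in all the algebras $A_d(\beta,m)$.
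We use induction on $d$.

Let $d=1$. The elements of $A_1(\beta,0)$ are invariant under the reflection in $\beta$,
and the reflections in the vectors $\beta \in B_0$ generate $O(\alpha^{\perp})$.
Hence $f$ is a polynomial in $\pair{\alpha}{x_1}$ and $\pair{x_1}{x_1}=t_2$.

Let $d \ge 2$. For $\xi \in \Fh$, denote by $\partial_{\xi}$ the derivative with respect
to $x_d$ in the direction $\xi$. The derivation $\partial_{\beta}$ annihilates $R_{d-1}$
and the $w_{a,d}$, while $\partial_{\beta}t_{d+1}=2\pair{\beta}{x_1}$. By \eqref{eq:Ad},
\begin{equation} \label{eq:divisible}
\text{$\partial_{\beta}f$ is divisible by $\pair{\beta}{x_1}$
for every $\beta \in B_0 \cup B_1$.}
\end{equation}

Take $x_1$ in the dense open set where $x_1 \notin \BC\alpha$ and
$E:=\BC\alpha+\BC x_1$ is nondegenerate. We check that $(B_0 \cup B_1) \cap x_1^{\perp}$
spans $x_1^{\perp}$. The set $B_0 \cap x_1^{\perp}$ consists of the vectors of norm $2$
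in $E^{\perp}$, and so it spans $E^{\perp}$. This suffices if $\alpha=0$.
If $\alpha \ne 0$, then $E^{\perp}$ has codimension one in $x_1^{\perp}$. Choose
$\xi \in E$ with $\pair{\xi}{\alpha}=1$ and $\pair{\xi}{x_1}=0$, and choose
$\gamma \in E^{\perp}$ of norm $2-\pair{\xi}{\xi}$. Then $\xi+\gamma$ lies in
$B_1 \cap x_1^{\perp}$ and not in $E^{\perp}$, as required.

By \eqref{eq:divisible}, for such $x_1$ the value of $f$ depends on $x_d$ only modulo
$x_1^{\perp}$. The same holds for the component $f^{(r)}$ of $f$ of degree $r$ in $x_d$.
Fix a nonzero $\eta \in \Fh$. Since
$\pair{x_1}{\eta}x_d \equiv \pair{x_1}{x_d}\eta \pmod{x_1^{\perp}}$, we get the identity
of polynomials
\begin{equation*}
\pair{x_1}{\eta}^r f^{(r)}(x_1,\dots,x_d)
=\pair{x_1}{x_d}^r f^{(r)}(x_1,\dots,x_{d-1},\eta).
\end{equation*}
The prime element $\pair{x_1}{\eta}$ does not divide $\pair{x_1}{x_d}$, and hence
$f^{(r)} \in R_{d-1}\pair{x_1}{x_d}^r$. As $t_{d+1} \in 2\pair{x_1}{x_d}+R_{d-1}$,
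we can write $f=\sum_r f_r\,t_{d+1}^r$ with $f_r \in R_{d-1}$.

Compare this expression with \eqref{eq:Ad}. By the algebraic independence noted there,
each $f_r$ lies in $A_{d-1}(\beta,m)$ for $m=0,1$ and all $\beta \in B_m$.
The induction hypothesis applies to $f_r$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main3}.}

Assume (c), and let $\beta \in B_m \cap \Fh_{\BQ}$. The lattice $\BZ\alpha+\BZ\beta$ is
even, so it lies in some $L \in \CL$ by Lemma~\ref{lem:maximal}. In $V_L$, the operator
$(e^{\beta})_0$ commutes with the Virasoro algebra, and it annihilates $e^{\alpha}$
because $m \ge 0$. Hence (a) follows from \eqref{eq:screen}.
By Lemma~\ref{lem:quadric}, (a) implies (b).

Assume (b), with $u \ne 0$. By Lemmas~\ref{lem:rankone} and \ref{lem:classical},
$\sigma(u)$ is a linear combination of monomials in $\pair{\alpha}{x_1},t_2,t_3,\dots$,
all of the same degree as $u$. By \eqref{eq:symbol}, there is $u'$ which satisfies (c)
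and has $\sigma(u')=\sigma(u)$. We have just seen that $u'$ satisfies (b). So $u-u'$
satisfies (b), and it is zero or has smaller degree. Induction on the degree gives (c).

The Virasoro module generated by $e^{\alpha}$ is irreducible, because $c>1$, and
$L(-1)e^{\alpha}=0$ when $\alpha=0$. So its primary vectors are the multiples of
$e^{\alpha}$. This proves the theorem. \qed

\section{Defect operators between holomorphic VOAs.}
\label{sec:dense}

\subsection{Main result of \S\ref{sec:dense}.}

We say that a holomorphic VOA of central charge $c$ is \emph{of inner type} if it has
a conformal subVOA isomorphic to $V_N^{\Gamma}$, where $N \in \CL$ and $\Gamma$ is
a finite subgroup of $\Inn V_N$. In particular, $V_N$ and its orbifolds by finite groups
of inner automorphisms are of inner type.

\begin{thm} \label{thm:main4}
\mbox{}
\begin{enumerate}[\rm (1)]
\item If $V$ and $W$ are of inner type, with the same central charge, then
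$\MD(V,W)$ is dense in $\Hom_{\Vir}(V,W)$.

\item A holomorphic VOA $V$ is of inner type in each of the following cases.
\begin{enumerate}[\rm (2a)]
\item $V$ has a conformal subVOA isomorphic to $V_L^+$ or to $(V_M^{\otimes r})^G$,
where $L$ and $M$ are even unimodular lattices, and $G$ permutes the $r$ tensor factors.
\item $V$ is framed, i.e., it has a conformal subVOA isomorphic to
$L(1/2,0)^{\otimes 2c}$.
\item $c \le 24$.
\end{enumerate}
\end{enumerate}
\end{thm}

\subsection{Raising a primary vector.}

\begin{lem} \label{lem:moves}
Let $L,L' \in \CL$, $\alpha \in L$, and $n \ge 0$.
\begin{enumerate}[\rm (1)]
\item The projection of $V_L$ onto $F_{\alpha}$, and $(e^{\beta})_0$ for each
$\beta \in L$ of norm $2$, agree with defect operators on $(V_L)_{\le n}$.

\item If $g \in O(\Fh_{\BQ})$ and $g\alpha \in L'$, then some $f \in \MD(V_L,V_{L'})$
satisfies $f(u \otimes e^{\alpha})=g(u) \otimes e^{g\alpha}$ for all $u \in M(1)$.
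\end{enumerate}
\end{lem}

\begin{proof}
(1) Only finitely many Fock spaces meet $(V_L)_{\le n}$, and the automorphisms
$\exp \xi(0)$ act on them by distinct characters. So on $(V_L)_{\le n}$ the projection
is a linear combination of automorphisms. The same holds for $(e^{\beta})_0$, because
on $(V_L)_{\le n}$ the automorphism $\exp(t(e^{\beta})_0)$ is a polynomial in $t$.

(2) Compose the isomorphism $V_L \to V_{gL}$ in (L4) with the elementary map
$V_{gL} \twoheadrightarrow V_{gL \cap L'} \hookrightarrow V_{L'}$, and rescale.
\end{proof}

\begin{prop} \label{prop:raise}
Let $V$ be of inner type, and let $v$ be a nonzero element of $P_k(V)$, $k \ge 1$.
For every $L \in \CL$ and $\delta \in L$ with $\pair{\delta}{\delta}=2k$,
there is $f \in \MD(V,V_L)$ such that $f(v)=e^{\delta}$.
\end{prop}

\begin{proof}
We first move $v$ into a lattice VOA.

\begin{claim} \label{c:tolattice}
There are $L' \in \CL$ and an elementary map $V \to V_{L'}$ which does not annihilate $v$.
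\end{claim}

\noindent
{\it Proof of Claim~\ref{c:tolattice}.}
Let $U \cong V_N^{\Gamma}$ be a conformal subVOA of $V$ as in the definition.
It is strongly rational by Theorem~\ref{thm:orbifold}\,(1). So there is a
$U$-homomorphism $p$ from $V$ onto an irreducible $U$-module $X$ with $p(v) \ne 0$.
The weights of $X$ are integers.

By (L3), each $\gamma \in \Gamma$ is conjugate in $\Inn V_N$ to an element
$\exp(2\pi\sqrt{-1}\,\xi(0))$, and $\xi \in \Fh_{\BQ}$ because $\gamma$ has finite order.
The irreducible twisted module for this element is the sum of the Fock spaces with charges
in a coset of $N$, and the coset is nontrivial if $\gamma \ne 1$. Its lowest weight is then
positive. By Theorem~\ref{thm:orbifold}\,(2), $X$ occurs in the irreducible
$\gamma$-twisted $V_N$-module for some $\gamma \in \Gamma$.

Replacing $\Gamma$ by a conjugate, we may assume that this $\gamma$ equals
$\exp(2\pi\sqrt{-1}\,\xi(0))$. Then $U \subset V_N^{\gamma}=V_K$, where
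$K:=\{\nu \in N \mid \pair{\nu}{\xi} \in \BZ\}$. By (L1), the twisted module is a direct
sum of $V_K$-modules $V_{\lambda+K}$ with $\lambda \in K^*$, and $X$ embeds in one of them.
Since $X$ has integral weights, $\pair{\lambda}{\lambda} \in 2\BZ$. Hence $K+\BZ\lambda$
is even, and it lies in some $L' \in \CL$ by Lemma~\ref{lem:maximal}. The composite
\begin{equation*}
V \stackrel{p}{\longrightarrow} X \hookrightarrow V_{\lambda+K} \hookrightarrow V_{L'}
\end{equation*}
is a $U$-homomorphism which does not annihilate $v$. \bqed

\vspace{3mm}

Consider the triples $(L',\alpha,f)$ with $L' \in \CL$, $\alpha \in L'$ and
$f \in \MD(V,V_{L'})$ such that $f(v)$ is a nonzero element of $F_{\alpha}$.
Such triples exist by Claim~\ref{c:tolattice} and Lemma~\ref{lem:moves}\,(1).
Since $f(v)$ has weight $k$, the even integer $\pair{\alpha}{\alpha}$ is at most $2k$.
Choose a triple for which it is maximal, and write $f(v)=u \otimes e^{\alpha}$.

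Let $m \in \{0,1\}$ and $\beta \in B_m(\alpha) \cap \Fh_{\BQ}$. By Lemma~\ref{lem:maximal},
some $L'' \in \CL$ contains $\alpha$ and $\beta$. By Lemma~\ref{lem:moves} and
\eqref{eq:screen}, some defect operator $V \to V_{L''}$ sends $v$ to
$(Q_{\beta,m}u) \otimes e^{\alpha+\beta}$. But
\begin{equation*}
\pair{\alpha+\beta}{\alpha+\beta}=\pair{\alpha}{\alpha}+2m+2>\pair{\alpha}{\alpha},
\end{equation*}
so $Q_{\beta,m}u=0$ by the maximality. The vector $f(v)$ is primary. Therefore
Theorem~\ref{thm:main3} shows that $f(v)$ is a nonzero multiple of $e^{\alpha}$, and
hence $\pair{\alpha}{\alpha}=2k$. If $\alpha \ne \delta$, then the reflection in
$\alpha-\delta$ sends $\alpha$ to $\delta$. Thus the proposition follows from
Lemma~\ref{lem:moves}\,(2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main4}\,(1).}

By Lemma~\ref{lem:vir} and induction on the weight, it is enough to prove the following
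for each $k \ge 0$: every linear map $P_k(V) \to P_k(W)$ is the restriction of
a defect operator which vanishes on $V_{\le k-1}$.

Let $k=0$, and let $V_N^{\Gamma} \subset V$ and $V_{N'}^{\Gamma'} \subset W$ be as in the
definition of inner type. Projecting onto the common subVOAs $V_N^{\Gamma}$,
$V_{N \cap N'}$ and $V_{N'}^{\Gamma'}$, we get elementary maps
$V \to V_N \to V_{N'} \to W$ which preserve the vacuum vector.

Let $k \ge 1$. Fix $L \in \CL$ and $\delta \in L$ of norm $2k$; for example,
$D_c^+$ has such a vector. By Lemma~\ref{lem:moves}\,(1), some $\pi \in \MD(V_L,V_L)$
agrees on $(V_L)_{\le k}$ with the projection onto $F_{\delta}$. It vanishes on
$(V_L)_{\le k-1}$, and it maps $(V_L)_k$ onto $\BC e^{\delta}$. For $f \in \MD(V,V_L)$,
define a linear form $\ell_f$ on $P_k(V)$ by $\pi f(v)=\ell_f(v)e^{\delta}$.
These forms constitute a vector space, and by Proposition~\ref{prop:raise} they have
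no common zero other than $0$. So every linear form on $P_k(V)$ is some $\ell_f$.

Likewise, the vectors $f'(e^{\delta})$, $f' \in \MD(V_L,W)$, form a subspace of $P_k(W)$.
Let $w \in P_k(W)$ be nonzero. By Proposition~\ref{prop:raise}, some defect operator
sends $w$ to $e^{-\delta}$. Its transpose $f'$ is a defect operator by
Remark~\ref{rem:transpose}, and $(f'(e^{\delta}),w)=(e^{\delta},e^{-\delta}) \ne 0$.
Hence, by Lemma~\ref{lem:vir}, the subspace is all of $P_k(W)$.

The defect operator $f'\pi f$ vanishes on $V_{\le k-1}$, and it acts on $P_k(V)$ as
$v \mapsto \ell_f(v)f'(e^{\delta})$. We obtain in this way all linear maps
$P_k(V) \to P_k(W)$ of rank one, and their sums give all linear maps. \qed

\subsection{Proof of Theorem~\ref{thm:main4}\,(2) -- cases (2a) and (2b).}

The Weyl group $W(D_c)$ consists of the signed permutation matrices with an even number
of entries $-1$. In particular, it contains all permutation matrices and the scalar $-1$.

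\begin{lem} \label{lem:monomial}
Let $L \in \CL$, and let $G$ be a finite subgroup of $\Aut V_L$ which preserves $\Fh$ and
acts on it by elements of $W(D_c)$. Then every holomorphic VOA containing $V_L^G$
as a conformal subVOA is of inner type.
\end{lem}

\begin{proof}
Set $N:=D_c^+$ and $K:=L \cap N$. Each $g \in G$ preserves $V_K$. By (L3), there is
$w \in \Inn V_N$ which acts on $\Fh$ as $g$ does; it also preserves $V_K$. By (L2),
$g=w\exp \xi(0)$ on $V_K$ for some $\xi \in \Fh$. Thus $g|_{V_K}$ extends to an element of
$\Inn V_N$. Let $\Gamma$ be the group of all such extensions of all $g \in G$. By (L2),
the kernel of the restriction of $\Gamma$ to $V_K$ is the character group of $N/K$,
whose fixed-point subVOA is $V_K$. Hence $\Gamma$ is finite, and
$V_N^{\Gamma}=V_K^G \subset V_L^G$.
\end{proof}

Case (2a) follows at once: we may assume that $L \subset \BQ^c$ and $M \subset \BQ^{c/r}$,
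and then the groups act on $\Fh$ by $\pm 1$ and by permutation matrices, respectively.

For (2b), set $T:=L(1/2,0)^{\otimes 2c}$. The structure codes $(C,D)$ of a holomorphic
framed VOA satisfy $C=D^{\perp}$, and $D$ is even (see \cite{LY}). So $C$ contains the
all-one word. Hence $V$ contains the code VOA $T \oplus L(1/2,1/2)^{\otimes 2c}$, whose
structure is unique because it is a simple current extension of $T$.

On the other hand, $V_{D_c}$ is the even part of the superalgebra of $2c$ free fermions,
and $\mathrm{Spin}_{2c}$ acts on $V_{D_c^+}$ by inner automorphisms. Let $\Gamma$ be the
inverse image in $\mathrm{Spin}_{2c}$ of the group of diagonal matrices in
$\mathrm{SO}_{2c}$. The kernel of $\mathrm{Spin}_{2c} \to \mathrm{SO}_{2c}$ has
fixed-point subVOA $V_{D_c}$. So $V_{D_c^+}^{\Gamma}$ is spanned by the states in which the
$2c$ fermion numbers all have the same parity. This is the same code VOA, which proves (2b).

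\subsection{Proof of Theorem~\ref{thm:main4}\,(2) -- case of $c \le 24$.}

Lattice VOAs are of inner type, and so is $\Vn \supset V_{\Lambda}^+$ by (2a).
By Theorem~\ref{thm:c24} and Lemma~\ref{lem:monomial}, it remains to prove the following.

\begin{lem}
If $\nu \in O(\Lambda)$ has one of the Frame shapes in \eqref{eq:shapes}, then $\nu$
permutes an orthonormal basis of $\Lambda \otimes_{\BZ} \BQ$.
\end{lem}

\begin{proof}
It suffices to treat one element of each Frame shape. For a rational quadratic space $E$
equipped with an isometry, denote by $E(2)$ the same space and isometry with the form
multiplied by $2$. Below, isomorphisms are required to commute with the given isometries.
The map $(x,y) \mapsto (x+y,x-y)$ gives
\begin{equation} \label{eq:double}
E(2) \perp E(2) \cong E \perp E.
\end{equation}
Let $E_n$ be $\BQ^n$ with the standard form and the cyclic permutation of the coordinates.

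The first ten shapes in \eqref{eq:shapes} are cycle types in $M_{24}$. For
$\nu \in M_{24}$ we have $\Lambda \otimes \BQ \cong E(2)$, where $E$ is the orthogonal sum
of the $E_n$ over the cycles of $\nu$. We must show that $E(2) \cong E$. For the first eight
shapes every cycle length occurs an even number of times, so \eqref{eq:double} applies.
For the next two, by \eqref{eq:double} it suffices to find an endomorphism of
$E_1 \perp E_7$, and one of $E_2 \perp E_4$, which commutes with $\nu$ and multiplies
the form by $2$.

\begin{itemize}
\item In $E_1 \perp E_7$, the fixed space has the form $x^2+7y^2$, which is the norm form of
$\BQ(\sqrt{-7})$. There we multiply by $(1+\sqrt{-7})/2$. On its orthogonal complement we
use $\nu+\nu^2+\nu^4$; indeed $(\nu+\nu^2+\nu^4)(\nu^{-1}+\nu^{-2}+\nu^{-4})=2$ on this space.

\item In $E_2 \perp E_4$, the eigenspaces for $1$ and $-1$ both have the form $2x^2+4y^2$,
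which is equivalent to the norm form of $\BQ(\sqrt{-2})$. There we multiply by $\sqrt{-2}$.
On the kernel of $\nu^2+1$ we use $1+\nu$.
\end{itemize}

For $2^36^3$, we use the $4 \times 6$ array of \cite[Chapter~11]{CS}. Let
$\tau \in M_{24}$ fix the top row and cyclically permute the other three rows. The top
entries of three columns, together with the nine lower entries of the other three columns,
form a $\tau$-stable codeword of $\CG$. Let $\varepsilon$ be the sign change on it.
As $\tau$ has cycle type $1^33^3$ both on this codeword and on its complement,
$\nu:=\varepsilon\tau$ has Frame shape $2^36^3$. With $E:=E_1^{\perp 3} \perp E_3^{\perp 3}$,
it acts on $\Lambda \otimes \BQ=E(2) \perp E(2)$ as $(x,y) \mapsto (\tau x,-\tau y)$.
The isometry $(x,y) \mapsto (x+y,x-y)$ onto $E \perp E$ transforms it into
$(x,y) \mapsto (\tau y,\tau x)$, which permutes the standard basis.
\end{proof}

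This proves (2c), and so Theorem~\ref{thm:main4}.

\section{The Moonshine VOA.}
\label{sec:moonshine}

\subsection{Main result of \S\ref{sec:moonshine}.}

Recall that $\CA$ is generated by the algebras $\End_U(\Vn)$ for the strongly rational
conformal subVOAs $U$ of $\Vn$. We write $P_k:=P_k(\Vn)$; note that $P_1=\{0\}$.
This section does not use Theorem~\ref{thm:c24} or \S\ref{sec:dense}.

\begin{thm} \label{thm:main5}
\mbox{}
\begin{enumerate}[\rm (1)]
\item The spaces $P_0,P_2,P_3,\dots$ are pairwise non-isomorphic irreducible
$\CA$-modules. Hence $\CA$ is dense in $\End_{\Vir}(\Vn)$.

\item The intersection of the strongly rational conformal subVOAs of $\Vn$ is $L(24,0)$.
\end{enumerate}
\end{thm}

\subsection{Submodules of $P_k$.}

Fix $k \ge 2$ and a nonzero $\CA$-submodule $S$ of $P_k$. The subVOA $V_{\Lambda}^+$ is
the fixed-point subVOA of an involution $z$ in the Monster $\Aut \Vn$ (see \cite{FLM}).
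For a sublattice $K \subset \Lambda$ of rank $24$, let
$p_K:\Vn \to V_{\Lambda}^+ \to V_K^+$ be the natural projection, which is
a $V_K^+$-homomorphism. For $\alpha \in \Lambda \setminus \{0\}$, we set
\begin{equation*}
S_{\alpha}:=\bigl\{u \in M(1) \mid
u \otimes e^{\alpha}+\theta(u \otimes e^{\alpha}) \in S\bigr\},
\qquad S_0:=S \cap M(1)^{\theta}.
\end{equation*}
All fixed-point subVOAs which occur below are strongly rational by
Theorem~\ref{thm:orbifold}\,(1).

\begin{lem} \label{lem:S}
\mbox{}
\begin{enumerate}[\rm (1)]
\item For every $\alpha \in \Lambda$ and $n$, the projection of $\Vn$ onto
$(F_{\alpha}+F_{-\alpha})^{\theta}$ agrees on $\Vn_{\le n}$ with an element of $\CA$.

\item $S_{\alpha} \ne \{0\}$ for some $\alpha \in \Lambda$.

\item $S_{\alpha}$ is stable under $O(\alpha^{\perp})$. If $\alpha,\alpha' \in \Lambda$ have
the same norm, then $S_{\alpha'}=r(S_{\alpha})$ for some $r \in O(\Fh)$.
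\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\xi \in \Fh_{\BQ}$ and $t:=\exp(2\pi\sqrt{-1}\,\xi(0))$. The group
$\langle \theta,t \rangle$ is finite, and $\frac{1}{2}(t+t^{-1})p_{\Lambda}$ is linear over
$V_{\Lambda}^{\langle \theta,t \rangle}$. So this operator lies in $\CA$. It acts on
$(F_{\alpha}+F_{-\alpha})^{\theta}$ as $\cos 2\pi\pair{\xi}{\alpha}$. These functions of
$\xi$ are linearly independent for distinct pairs $\pm\alpha$, and (1) follows.

(2) An element $g$ of the Monster is linear over $(\Vn)^g$, so $S$ is a module over the
Monster. Since the Monster is nonabelian and simple, $z$ cannot act on $S$ as $-1$.
Hence $S \cap V_{\Lambda}^+ \ne \{0\}$. Now apply (1).

(3) Let $r \in O(\Fh_{\BQ})$ be a reflection, and let $\widehat{r}$ be a lift of $r$ to $V_K$
as in (L4), where $K:=\Lambda \cap r\Lambda$. Then $\widehat{r}$ commutes with $\theta$, and
$\widehat{r}p_K$ is linear over $V_K^{\langle \theta,\widehat{r} \rangle}$. Hence
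$\widehat{r}p_K \in \CA$, which gives $r(S_{\alpha})=S_{r\alpha}$ whenever $\alpha$ and
$r\alpha$ lie in $\Lambda$. For $\alpha' \ne \alpha$, the reflection in $\alpha-\alpha'$
gives the second assertion. Also, $S_{\alpha}$ is stable under the reflections in the
nonzero rational vectors of $\alpha^{\perp}$. By Zariski density it is stable under all
reflections of $\alpha^{\perp}$, and these generate $O(\alpha^{\perp})$.
\end{proof}

The Leech lattice has no roots, so we borrow them from $N:=N_{\CG}$, two at a time.
Set $K:=K_{\CG}$ (see \eqref{eq:N}). By (L2) and (L4), the involution $\theta$ of
$V_K \subset V_{\Lambda}$ extends to an automorphism of $V_N$ acting as $-1$ on $\Fh$.
This extension is again an involution, and we denote it by $\theta$. The vector
$e^{\beta_i}+\theta e^{\beta_i}$ is a semisimple element of the $i$-th simple ideal of
$(V_N)_1 \cong \Fsl_2^{24}$. Let $J_i$ be a nonzero multiple of
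$(e^{\beta_i}+\theta e^{\beta_i})_0$ which has integral eigenvalues on $V_N$.
The $J_i$ commute with each other and with $\theta$.

\begin{lem} \label{lem:JJ}
For all $1 \le i,l \le 24$, the operator $J_iJ_l$ preserves $S \cap V_K^+$.
\end{lem}

\begin{proof}
Let $\chi \in \Aut V_N$ be the nontrivial character of $N/K$. It commutes with $\theta$, and
$V_N^{\langle \chi,\theta \rangle}=V_K^+$. Let $p':V_N \to V_K^+$ be the average over
$\langle \chi,\theta \rangle$. As $\beta_i \notin K$, we have $\chi J_i\chi=-J_i$.

For $b_1,\dots,b_{24} \in \BQ$, set $t:=\exp(2\pi\sqrt{-1}\sum_i b_iJ_i)$. This automorphism
has finite order, commutes with $\theta$, and is inverted by $\chi$. So
$G:=\langle \chi,\theta,t \rangle$ is finite and solvable. The operator $p'tp_K$ is linear
over $V_N^G \subset V_K^+$, and hence lies in $\CA$. On $(V_N)_k$, the operator $J_iJ_l$ is
a linear combination of such automorphisms $t$, by the independence of characters. Therefore
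$p'J_iJ_l$ preserves $S \cap V_K^+$. Finally, $J_iJ_l$ commutes with $\chi$ and $\theta$, so
$p'J_iJ_l=J_iJ_l$ on $V_K^+$.
\end{proof}

\begin{prop} \label{prop:socle}
The module $S$ contains $e^{\alpha}+\theta e^{\alpha}$ for every $\alpha \in \Lambda$
of norm $2k$, and such vectors $\alpha$ exist.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:S}\,(2), we can define $2n$ to be the largest norm of a vector
$\alpha \in \Lambda$ with $S_{\alpha} \ne \{0\}$. Then $n=0$ or $2 \le n \le k$.
By Lemma~\ref{lem:S}\,(1), an element of $S \cap V_{\Lambda}^+$ has no component in
$F_{\alpha'}$ if $\pair{\alpha'}{\alpha'}>2n$.

\paragraph{Case 1.}
Suppose that $n=0$, and let $u \in S_0$. By Lemma~\ref{lem:JJ}, the component of $J_iJ_lu$ in
$F_{\beta_i+\beta_l}$ vanishes. That is,
\begin{equation} \label{eq:ee}
(e^{\beta_i})_0(e^{\beta_l})_0u=0 \qquad \text{for all $i,l$, including $i=l$}.
\end{equation}
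The vector $u$ has weight zero for $\Fsl_2^{24}$. Decompose it into isotypic components,
labeled by spins $(j_1,\dots,j_{24}) \in \BZ_{\ge 0}^{24}$, where spin $j$ means dimension
$2j+1$. By \eqref{eq:ee}, only components with $\sum_i j_i \le 1$ occur. On $M(1)$, the
involution $\theta$ agrees with the product of the Weyl reflections of the $24$ ideals, so
it acts on each component as $(-1)^{j_1+\cdots+j_{24}}$. Since $\theta u=u$, all $j_i$ are
zero. Hence $Q_{\beta_1,0}$ annihilates $S_0$.

By Lemmas~\ref{lem:S}\,(3) and \ref{lem:quadric}, so does $Q_{\beta,0}$ for every
$\beta \in B_0(0)$. The elements of $S_0$ are primary of weight $k>0$, so
Theorem~\ref{thm:main3} gives $S_0=\{0\}$. This is a contradiction.

\paragraph{Case 2.}
Let $n \ge 2$. We construct $\alpha=\frac{1}{2}\sum_i a_i\beta_i \in K$ of norm $2n$ such that
each of $-1$, $0$, $1$ occurs among the $a_i=\pair{\alpha}{\beta_i}$. Put $a_i=\pm 1$ on an
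octad of $\CG$. Write $n-2$ as a sum of four squares, put the doubles of these four integers
at four other places, and put $0$ elsewhere. The norm is $4+2(n-2)=2n$. Prescribe two of the
signs on the octad to be $-1$ and $1$, and choose the others so that $\sum_i a_i \in 4\BZ$.
By Lemma~\ref{lem:S}\,(3), $S_{\alpha} \ne \{0\}$.

Let $u \in S_{\alpha}$, $v:=u \otimes e^{\alpha}$, and $m \in \{0,1\}$. Choose $i$ and $l$ with
$a_i=-1$ and $a_l=m$. The vector $\alpha':=\alpha+\beta_i+\beta_l$ has norm $2n+2m+2$. By
Lemma~\ref{lem:JJ}, the component of $J_iJ_l(v+\theta v)$ in $F_{\alpha'}$ vanishes. The term
$\theta v \in F_{-\alpha}$ does not contribute to it, because
$\alpha \notin \BQ\beta_i+\BQ\beta_l$. Thus $(e^{\beta_i})_0(e^{\beta_l})_0v=0$. The vector
$(e^{\beta_l})_0v$ has weight $-1$ for the $i$-th copy of $\Fsl_2$, and the raising operator is
injective on vectors of negative weight. Hence $(e^{\beta_l})_0v=0$.

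So $Q_{\beta_l,m}$ annihilates $S_{\alpha}$. By Lemmas~\ref{lem:S}\,(3) and \ref{lem:quadric},
so does $Q_{\beta,m}$ for every $\beta \in B_m(\alpha)$. The vector $v$ is primary, since
$v+\theta v$ is primary and the Virasoro algebra preserves each Fock space.
By Theorem~\ref{thm:main3}, $S_{\alpha}=\BC 1$, and therefore $n=k$.
Lemma~\ref{lem:S}\,(3) extends this to all vectors of $\Lambda$ of norm $2k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main5}.}

(1) Let $k \ge 2$, and let $S$ be a nonzero $\CA$-submodule of $P_k$. By
Remark~\ref{rem:transpose}, its orthogonal complement $S^{\perp}$ in $P_k$ is also
a submodule. If $S^{\perp} \ne \{0\}$, then by Proposition~\ref{prop:socle} both $S$ and
$S^{\perp}$ contain $w:=e^{\alpha}+\theta e^{\alpha}$, where $\alpha$ has norm $2k$. This is
impossible, because $(w,w)=2(e^{\alpha},\theta e^{\alpha}) \ne 0$. Hence $S=P_k$ by
Lemma~\ref{lem:vir}.

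The construction in Case~2 shows that $\Lambda$ has a vector $\alpha$ of norm $2k$ for every
$k \ge 2$; in particular, $P_k \ne \{0\}$. By Lemma~\ref{lem:S}\,(1), some element of $\CA$
annihilates $\Vn_{\le k-1}$ and fixes $e^{\alpha}+\theta e^{\alpha} \in P_k$. So the
irreducible modules $P_0,P_2,P_3,\dots$ are pairwise non-isomorphic. By the Jacobson density
theorem, $\CA$ maps onto $\prod_{k \le n}\End P_k$ for every $n$. In view of
Lemma~\ref{lem:vir}, this means that $\CA$ is dense.

(2) Let $I$ be the intersection. It is a Virasoro submodule containing $L(24,0)$, so by
Lemma~\ref{lem:vir} it suffices to show that $I \cap P_k=\{0\}$ for $k \ge 2$. An element of
$\End_U(\Vn)$ multiplies $\vac$ by a scalar, and hence acts on $U$ as that scalar. Thus every
line in $I \cap P_k$ is an $\CA$-submodule. But $P_k$ is irreducible by (1). Also
$\dim P_k>1$, since the $O(\Lambda)$-orbit of a vector of norm $2k$ contains more than one
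pair $\pm\alpha$. Therefore $I \cap P_k=\{0\}$. \qed

{\small
\begin{thebibliography}{XXXXX}

\bibitem[BBR]{BBR}
C. Bachas, I. Brunner, and D. Roggenkamp, A worldsheet extension of $O(d,d;\BZ)$,
{\it J. High Energy Phys.} (2012), no.~10, 039.

\bibitem[CM]{CM}
S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras,
arXiv:1603.05645.

\bibitem[CS]{CS}
J.H. Conway and N.J.A. Sloane, Sphere packings, lattices and groups, Third edition,
Springer-Verlag, New York, 1999.

\bibitem[D]{D}
C. Dong, Vertex algebras associated with even lattices,
{\it J. Algebra} {\bf 161} (1993), 245--265.

\bibitem[DG]{DG}
C. Dong and R.L. Griess, Rank one lattice type vertex operator algebras and their
automorphism groups, {\it J. Algebra} {\bf 208} (1998), 262--275.

\bibitem[DJJR]{DJJR}
C. Dong, Z. Jiang, N. Jing, and L. Ren, Uniqueness of the Moonshine vertex operator algebra,
arXiv:2612.27814.

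\bibitem[DLM]{DLM}
C. Dong, H. Li, and G. Mason, Compact automorphism groups of vertex operator algebras,
{\it Int. Math. Res. Not.} (1996), 913--921.

\bibitem[DM]{DM}
C. Dong and G. Mason, Holomorphic vertex operator algebras of small central charge,
{\it Pacific J. Math.} {\bf 213} (2004), 253--266.

\bibitem[DN]{DN}
C. Dong and K. Nagatomo, Automorphism groups and twisted modules for lattice vertex operator
algebras, {\it Contemp. Math.} {\bf 248} (1999), 117--133.

\bibitem[DRX]{DRX}
C. Dong, L. Ren, and F. Xu, On orbifold theory, {\it Adv. Math.} {\bf 321} (2017), 1--30.

\bibitem[EMS]{EMS}
J. van Ekeren, S. M\"oller, and N.R. Scheithauer, Construction and classification of
holomorphic vertex operator algebras, {\it J. Reine Angew. Math.} {\bf 759} (2020), 61--99.

\bibitem[FF]{FF}
B. Feigin and E. Frenkel, Integrals of motion and quantum groups, {\it in}
``Integrable systems and quantum groups'', Lecture Notes in Math. Vol.~1620, pp.349--418,
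Springer-Verlag, Berlin, 1996.

\bibitem[FLM]{FLM}
I. Frenkel, J. Lepowsky, and A. Meurman, Vertex operator algebras and the Monster,
Academic Press, Boston, 1988.

\bibitem[FFRS]{FFRS}
J. Fr\"ohlich, J. Fuchs, I. Runkel, and C. Schweigert, Duality and defects in rational
conformal field theory, {\it Nuclear Phys. B} {\bf 763} (2007), 354--430.

\bibitem[FGRS]{FGRS}
J. Fuchs, M.R. Gaberdiel, I. Runkel, and C. Schweigert, Topological defects for the free
boson CFT, {\it J. Phys. A} {\bf 40} (2007), 11403--11440.

\bibitem[HL]{HL}
K. Harada and M.L. Lang, Modular forms associated with the Monster module, {\it in}
``The Monster and Lie algebras'', pp.59--83, de Gruyter, Berlin, 1998.

\bibitem[H]{H}
G. H\"ohn, On the genus of the Moonshine module, arXiv:1708.05990.

\bibitem[ISS]{ISS}
M. Ishii, D. Sagaki, and H. Shimakura, Automorphisms of Niemeier lattices for Miyamoto's
$\BZ_3$-orbifold construction, {\it Math. Z.} {\bf 280} (2015), 55--83.

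\bibitem[KR]{KR}
V.G. Kac and A.K. Raina, Bombay lectures on highest weight representations of infinite
dimensional Lie algebras, World Scientific, 1987.

\bibitem[LY]{LY}
C.H. Lam and H. Yamauchi, On the structure of framed vertex operator algebras and their
pointwise frame stabilizers, {\it Comm. Math. Phys.} {\bf 277} (2008), 237--285.

\bibitem[LS]{LS}
Y.-H. Lin and S.-H. Shao, Duality defect of the Monster CFT,
{\it J. Phys. A} {\bf 54} (2021), 065201.

\bibitem[M]{M}
M. Miyamoto, A $\BZ_3$-orbifold theory of lattice vertex operator algebra and
$\BZ_3$-orbifold constructions, {\it in} ``Symmetries, integrable systems and
representations'', pp.319--344, Springer-Verlag, London, 2013.

\bibitem[MR]{MR}
S. M\"oller and B.C. Rayhaun, Equivalence relations on vertex operator algebras, II:
Witt equivalence and orbifolds, arXiv:2410.18166.

\bibitem[MS1]{MS1}
S. M\"oller and N.R. Scheithauer, Dimension formulae and generalised deep holes of the Leech
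lattice vertex operator algebra, {\it Ann. of Math.} {\bf 197} (2023), 221--288.

\bibitem[MS2]{MS2}
S. M\"oller and N.R. Scheithauer, A geometric classification of the holomorphic vertex
operator algebras of central charge $24$, {\it Algebra Number Theory} {\bf 18} (2024),
1891--1922.

\bibitem[O]{O}
O.T. O'Meara, Introduction to quadratic forms, Springer-Verlag, Berlin, 1963.

\bibitem[R]{R}
A. Riesen, Associated varieties of finite-group orbifolds, arXiv:2611.03611.

\bibitem[S]{Sch}
A.N. Schellekens, Meromorphic $c=24$ conformal field theories,
{\it Comm. Math. Phys.} {\bf 153} (1993), 159--185.

\bibitem[V1]{V1}
R. Volpato, Vertex algebras, topological defects, and Moonshine, arXiv:2412.21141.

\bibitem[V2]{V2}
R. Volpato, Monstrous parafermionic defects and other non-invertible symmetries in chiral
CFTs, arXiv:2609.03043.

\end{thebibliography}
}

\end{document}
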